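\documentclass[twoside,notitlepage,11pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\subs}{\subseteq}
\newcommand{\kx}[1]{{\mathbb K}(#1)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\spq}{\operatorname{span}_{\mathbb Q}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}

\title{Compact lines and the structure of subspaces\\ of Plichko spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Lipschitz maps from Kalton's interlacing graphs over $\omega_2$
into a Plichko space concentrate on a closed unbounded set. It follows that
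$C[0,\omega_2]$ embeds into no Plichko space, not even uniformly or coarsely.
The same holds for the dual of the long James space $J(\omega_2)$, so the dual
of an Asplund space need not be Plichko. For a compact line $K$ we show that
$C(K)$ is isomorphic to a subspace of a Plichko space if and only if $K$ is an
order-preserving image of a Valdivia compact line. In particular, this proves
Kalenda's conjecture on linearly ordered continuous images of Valdivia compacta.
We also determine the compact lines $K$ for which $C(K)$ itself is Plichko, and
we find a non-Plichko space whose bidual is $1$-Plichko.
\end{abstract}

\section{Introduction}

A {\em compact line} is a linearly ordered set which is compact in its order
topology. We study which Banach spaces built on linear orders can be embedded
into Plichko spaces. A real Banach space $E$ is {\em $r$-Plichko} if it has a
linearly dense subset $G$ such that the space
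\begin{equation}\label{defD}
D=\{\phi\in E^*:\phi(g)\ne0\mbox{ for only countably many }g\in G\}
\end{equation}
is $r$-norming, i.e., $\|x\|\le r\sup\{|\phi(x)|:\phi\in D,\ \|\phi\|\le1\}$ for
all $x\in E$. It is {\em Plichko} if it is $r$-Plichko for some $r\ge1$ or,
equivalently, if it has a countably norming Markushevich basis. The topological
counterparts of these spaces are the {\em Valdivia compacta}: up to a
homeomorphism, they are the closed subsets of Tikhonov cubes in which the points
with countable support are dense. If $K$ is Valdivia then $C(K)$ is $1$-Plichko.
Both classes are surveyed in \cite{Ka00}.

Kubi\'s \cite{Ku07} used a compact line to show that a subspace of a Plichko
space need not be Plichko. Much less is known about such subspaces, and about
continuous images of Valdivia compacta, than about the two classes themselves.
In particular, the following questions were left open.

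\begin{question}\label{q-line}
Suppose a compact line is a continuous image of some Valdivia compactum. Must it
be an order-preserving image of a Valdivia compact line?
\end{question}

\begin{question}\label{q-omega2}
Is $C[0,\omega_2]$ isomorphic to a subspace of a Plichko space?
\end{question}

\begin{question}\label{q-asplund}
Is the dual of every Asplund space Plichko?
\end{question}

A positive answer to Question~\ref{q-line} was conjectured by Kalenda
\cite[Conjecture 3.6]{Ka08}, who obtained it for scattered lines. The question
was asked again by Kalenda and Kubi\'s \cite[Question 2]{KK10}, in the paper
where they characterized Valdivia compact lines. Question~\ref{q-omega2} is
recorded in \cite[Section 6]{HR}; it is known that $C[0,\omega_2]$ is not itself
Plichko \cite{Ka02}. As for Question~\ref{q-asplund}, the dual of an Asplund
space has a projectional resolution of the identity \cite{FG} and a projectional
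skeleton \cite{Ku09}, and it is $1$-Plichko if its density is $\aleph_1$. Its
canonical skeleton need not be commutative (see \cite[Remark 5.34]{Ka20}), but
to our knowledge no such dual was known to be non-Plichko.

We answer all three questions, in ZFC. In Section~\ref{sec-long} we prove a
concentration inequality valid in every Plichko space (Theorem~\ref{conc}). It
gives a negative answer to Question~\ref{q-omega2}, even for uniform and coarse
embeddings. In Section~\ref{sec-lines} we characterize the compact lines $K$ such
that $C(K)$ embeds isomorphically into a Plichko space (Theorem~\ref{lines}); a
positive answer to Question~\ref{q-line} is a part of this result. The lines for
which $C(K)$ is Plichko are described in Section~\ref{sec-plichko}. These two
theorems complete \cite[Theorem 5.1]{KK12}, which treats scattered lines of
cardinality $\aleph_1$ and gives a necessary condition for being Plichko. In the
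last section we answer Question~\ref{q-asplund} in the negative. We also show
there that a space with a Plichko bidual need not be Plichko, which solves
another problem from \cite[Section 6]{HR}.

\section{Preliminaries}

This section contains the notation and the facts on compact lines and on Plichko
spaces which will be used later. For stationary sets, diagonal unions and the
Pressing Down Lemma see \cite{Jech}.

Let $K$ be a compact line, with least element $0_K$ and greatest element $1_K$.
For subsets of a linearly ordered set, $A<B$ means that $a<b$ for all $a\in A$,
$b\in B$. By a {\em segment} we always mean a closed interval $[a,b]$ with
$a<b$. A {\em step over} $[a,b]$ is a continuous function $f\colon K\to[0,1]$
equal to $0$ on $(\leftarrow,a]$ and to $1$ on $[b,\to)$. Steps exist by
Urysohn's lemma. A step over $I$ is also a step over every segment containing
$I$. Order-preserving maps are called {\em increasing}; increasing surjections
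between compact lines are automatically continuous.

A point $x$ is a {\em two-sided limit} of $A\subs K$ if it is in the closure of
both $A\cap(\leftarrow,x)$ and $A\cap(x,\to)$. The two-sided limits of $K$ are
called {\em internal} points. The remaining points, namely $0_K$, $1_K$ and the
endpoints of two-point segments, are {\em external}. We use two standard facts.
First, $K$ has weight at most $\aleph_1$ if and only if it has a dense subset of
cardinality at most $\aleph_1$ containing all external points. Second, a point
has uncountable character if and only if it is the limit of a strictly monotone
sequence indexed by an uncountable regular cardinal.

Let $X$ be a linearly ordered set. A {\em cut} of $X$ is a downward closed subset
of $X$, possibly empty or equal to $X$. The cuts, ordered by inclusion, form a
zero-dimensional compact line $\kx X$. A {\em proper gap} of $X$ is a partition
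of $X$ into nonempty sets $A<B$ such that $A$ has no maximum and $B$ has no
minimum. A point $x$ of a larger linearly ordered set {\em fills} this gap if
$A<\{x\}<B$. The following criterion is \cite[Lemma 3.4]{KK10}.

\begin{lm}\label{criterion}
The line $\kx X$ is Valdivia if and only if $X$ is the union of an increasing
chain $(X_\al)_{\al<\omega_1}$ of countable sets, continuous at limit ordinals,
such that no proper gap of any $X_\al$ is filled by a point of $X$.
\end{lm}

We also need the classical piercing property of intervals, due to Gallai.

\begin{lm}\label{pierce}
Let $m\ge1$ and let $\mathcal I$ be a family of segments of a compact line $K$
without $m+1$ pairwise disjoint members. Then some set of at most $m$ points
meets all members of $\mathcal I$.
\end{lm}

\begin{proof}
If $\mathcal I$ is finite, take $I\in\mathcal I$ with the least right endpoint.
The members which miss this endpoint are disjoint from $I$, so we may use
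induction on $m$. In general, for each $I\in\mathcal I$ the points of $K^m$
having some coordinate in $I$ form a closed set. These sets have the finite
intersection property, hence a common point.
\end{proof}

In the rest of this section $E$ is an $r$-Plichko space and $G$, $D$ are as in
(\ref{defD}). We write $B_D=\{\phi\in D:\|\phi\|\le1\}$. The next lemma is a form
of the $\Delta$-system lemma.

\begin{lm}\label{delta}
Let $S$ be a stationary subset of an uncountable regular cardinal $\kappa$, let
$G_0\subs G$ and let $v_\al\in\spq G_0$ for $\al\in S$. Then there are
$b\in\spq G_0$ and a stationary set $T\subs S$ such that
$\{\al\in T:\phi(v_\al)\ne\phi(b)\}$ is countable for every $\phi\in D$.
\end{lm}

\begin{proof}
Write $v_\al=\sum_{\xi\in s_\al}q_{\al,\xi}g_\xi$, where the sets
$s_\al\subs\kappa$ are finite, the coefficients are rational and the vectors
$g_\xi\in G_0$ are distinct. After discarding a nonstationary set we may assume
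that each $\al\in S$ is a limit ordinal and that $s_\beta\subs\al$ for all
$\beta\in S\cap\al$. By the Pressing Down Lemma there is $\gamma<\kappa$ such
that $s_\al\cap\al\subs\gamma$ for stationarily many $\al\in S$. For these $\al$
the vector $\sum_{\xi\in s_\al\cap\al}q_{\al,\xi}g_\xi$ takes fewer than $\kappa$
values, so it has a constant value $b$ on a stationary set $T$. For $\al\in T$
the vector $v_\al-b$ is spanned by $\{g_\xi:\xi\in s_\al\setminus\al\}$. These
sets are pairwise disjoint, hence each $\phi\in D$ vanishes on all but countably
many of them.
\end{proof}

Given $\eps>0$, we say that a set $W\subs E$ is {\em $\eps$-attached} to a vector
$b\in E$ if for every $\phi\in B_D$ there is $w\in W$ with $|\phi(w-b)|\le\eps$.

\begin{lm}\label{attached}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] Let $S$ and $G_0$ be as in Lemma~\ref{delta} and let $x_\al$,
$\al\in S$, belong to the closed linear span of $G_0$. Then there are
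$b\in\spq G_0$ and a stationary set $T\subs S$ such that every set which contains
$x_\al$ for uncountably many $\al\in T$ is $\eps$-attached to $b$.
\item[(b)] Let $W_i$ be $\eps$-attached to $b_i$ for $i=1,\dots,n$ and let
$\diam(W_1+\dots+W_n)\le u$. Then for all $w_i\in W_i$ and all signs
$\theta_i=\pm1$ we have
$$\Bigl\|\sum_{i=1}^n\theta_i(w_i-b_i)\Bigr\|\le r(u+n\eps).$$
\end{enumerate}
\end{lm}

\begin{proof}
For (a), apply Lemma~\ref{delta} to vectors $v_\al\in\spq G_0$ with
$\|v_\al-x_\al\|\le\eps$. For (b), fix $\phi\in B_D$ and choose $w_i'\in W_i$
with $|\phi(w_i'-b_i)|\le\eps$. The vector $\sum_i\theta_i(w_i-w_i')$ is a
difference of two elements of $W_1+\dots+W_n$. Hence
$|\phi(\sum_i\theta_i(w_i-b_i))|\le u+n\eps$, and it remains to use that $D$ is
$r$-norming.
\end{proof}

\section{Long sequences in Plichko spaces}\label{sec-long}

In this section we prove the concentration inequality. For a set $C$ of ordinals
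let $[C]^n$ be the set of strictly increasing $n$-tuples from $C$. We say that
$a=(\al_1,\dots,\al_n)$ and $a'=(\beta_1,\dots,\beta_n)$ {\em interlace} if
$$\al_1<\beta_1<\al_2<\beta_2<\dots<\al_n<\beta_n,$$
and we write $a<a'$ if $\al_n<\beta_1$.

\begin{tw}\label{conc}
Let $E$ be an $r$-Plichko space, let $n\ge1$ and let
$\Phi\colon[\omega_2]^n\to E$ satisfy $\|\Phi(a)-\Phi(a')\|\le L$ whenever $a$
and $a'$ interlace. Then there is a closed unbounded set $C\subs\omega_2$ such
that
$$\|\Phi(a)-\Phi(a')\|\le 2rL\qquad\mbox{for all }a,a'\in[C]^n.$$
\end{tw}

What matters is that the bound does not depend on $n$. Inequalities of this kind,
and the way they are used in Corollary~\ref{summing} below, are due to Kalton. He
proved them for maps from $[\omega]^n$ into reflexive spaces \cite{Kal07} and for
maps from $[\omega_1]^n$ into $\ell_\infty$ \cite{Kal11}.

\begin{proof}
Let $G$ and $D$ be as in (\ref{defD}) and fix $\eps>0$. We define vectors
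$v(t)\in\spq G$ for $t\in[\omega_2]^k$ by downward induction on $k=n,\dots,0$.
For $k=n$ choose $v(t)$ with $\|v(t)-\Phi(t)\|\le\eps$. If $k<n$ and
$t\in[\omega_2]^k$, apply Lemma~\ref{delta} to the vectors $v(t^\frown\beta)$,
where $\beta<\omega_2$ exceeds all entries of $t$. We get a vector
$v(t)\in\spq G$ and an unbounded set $T_t$ of such ordinals $\beta$ with the
property that
\begin{equation}\label{root}
\{\beta\in T_t:\phi(v(t^\frown\beta))\ne\phi(v(t))\}
\mbox{ is countable for every }\phi\in D.
\end{equation}
For each $t$ of length less than $n$ and each $\gamma<\omega_2$ choose
$h(t,\gamma)<\omega_2$ such that $T_t\cap(\gamma,h(t,\gamma))$ is uncountable.
Let $C_\eps$ be the set of all $\delta<\omega_2$ such that $h(t,\gamma)<\delta$
whenever $\gamma$ and all entries of $t$ are less than $\delta$. This set is
closed and unbounded.

Fix $a=(\al_1,\dots,\al_n)\in[C_\eps]^n$ and choose $\al_{n+1}\in C_\eps$ above
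$\al_n$. Let $\phi\in B_D$. We choose $\beta_k\in(\al_k,\al_{k+1})$ successively
for $k=1,\dots,n$. Suppose $t=(\beta_1,\dots,\beta_{k-1})$ has been chosen. Since
$\al_{k+1}\in C_\eps$, the set $T_t\cap(\al_k,\al_{k+1})$ is uncountable. By
(\ref{root}) it contains an ordinal $\beta_k$ with
$\phi(v(t^\frown\beta_k))=\phi(v(t))$.

The tuples $a$ and $a'=(\beta_1,\dots,\beta_n)$ interlace, and
$\phi(v(a'))=\phi(v(\emptyset))$. Hence
$$|\phi(\Phi(a)-v(\emptyset))|\le\|\Phi(a)-\Phi(a')\|+\|\Phi(a')-v(a')\|
\le L+\eps.$$
As $\phi\in B_D$ was arbitrary, $\|\Phi(a)-v(\emptyset)\|\le r(L+\eps)$. Thus the
image of $[C_\eps]^n$ has diameter at most $2r(L+\eps)$, and
$C=\bigcap_{m\ge1}C_{1/m}$ is as required.
\end{proof}

For a map $h$ from a subset of a Banach space into a Banach space and for $t>0$
put
\begin{align*}
\rho_h(t)&=\inf\{\|h(x)-h(y)\|:\|x-y\|\ge t\},\\
\sigma_h(t)&=\sup\{\|h(x)-h(y)\|:\|x-y\|\le t\}.
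\end{align*}
The map $h$ is a {\em coarse embedding} if $\sigma_h$ is finite and
$\rho_h(t)\to\infty$ as $t\to\infty$. It is a {\em uniform embedding} if $\rho_h$
is positive and $\sigma_h(t)\to0$ as $t\to0$. An isomorphic embedding has both
properties.

Given a sequence $(y_\al)_{\al<\omega_2}$ in the unit ball of a Banach space,
write $y_a=y_{\al_1}+\dots+y_{\al_n}$ for $a=(\al_1,\dots,\al_n)$. We call the
sequence {\em summing} if there are $c>0$ and positive numbers $u_n$ with
$u_n/n\to0$ such that for all $n$ and all $a,a'\in[\omega_2]^n$
$$\|y_a-y_{a'}\|\le u_n\ \mbox{ if $a$ and $a'$ interlace},\qquad
\|y_a-y_{a'}\|\ge cn\ \mbox{ if }a<a'.$$

\begin{cor}\label{summing}
Suppose a Banach space $Y$ contains a summing sequence. Then $Y$ has no coarse
embedding, and the unit ball of $Y$ has no uniform embedding, into a Plichko
space. This applies to $Y=C[0,\omega_2]$.
\end{cor}

\begin{proof}
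Suppose $h$ is such an embedding into an $r$-Plichko space. Let $\lambda=1/u_n$
in the coarse case and $\lambda=1/n$ in the uniform case. Theorem~\ref{conc}
applied to $\Phi(a)=h(\lambda y_a)$ gives
$$\rho_h(\lambda cn)\le2r\,\sigma_h(\lambda u_n).$$
In the coarse case the left-hand side tends to infinity with $n$, while the
right-hand side is constant. In the uniform case the left-hand side is a positive
constant, while the right-hand side tends to $0$. Both cases are impossible.

Finally, the characteristic functions of the intervals $[0,\al]$, $\al<\omega_2$,
form a summing sequence in $C[0,\omega_2]$, with $c=u_n=1$.
\end{proof}

\begin{rem}
One cannot replace $\omega_2$ by $\omega_1$ above, because $C[0,\omega_1]$ is
$1$-Plichko. One can do so if $E$ has a norming Markushevich basis. In that case
let $G$ be the set of basis vectors and replace $D$ by the linear span of the
coefficient functionals. The exceptional sets in Lemma~\ref{delta} are then
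finite, and the proof of Theorem~\ref{conc} works for $\omega_1$, with
``infinite'' in place of ``uncountable''. So $C[0,\omega_1]$ embeds neither
coarsely nor uniformly into a space with a norming Markushevich basis. For
isomorphic embeddings this is due to Russo and Somaglia \cite{RS}, who built on
\cite{AP}. For uniform embeddings into $c_0(\Gamma)$ it was proved in \cite{PHK}.
\end{rem}

\section{Quotients of Valdivia compact lines}\label{sec-lines}

The aim of this section is the following characterization. A family
$(I_\al)_{\al\in T}$ of segments indexed by ordinals is called {\em monotone} if
either $I_\al<I_\beta$ for all $\al<\beta$ in $T$, or $I_\beta<I_\al$ for all
$\al<\beta$ in $T$.

\begin{tw}\label{lines}
For a compact line $K$ the following assertions are equivalent.
\begin{enumerate}
\item[(a)] $K$ is an increasing image of a zero-dimensional Valdivia compact
line.
\item[(b)] $K$ is a continuous image of a Valdivia compactum.
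\item[(c)] $C(K)$ is isomorphic to a subspace of a Plichko space.
\item[(d)] $K$ has the following three properties.
\begin{enumerate}
\item[(i)] The weight of $K$ is at most $\aleph_1$.
\item[(ii)] At most $\aleph_1$ points of $K$ have uncountable character.
\item[(iii)] For every stationary set $S\subs\omega_1$ and every family
$(I_\al)_{\al\in S}$ of segments there is a stationary set $T\subs S$ such that
$(I_\al)_{\al\in T}$ either has a common point or is monotone.
\end{enumerate}
\end{enumerate}
\end{tw}

The implication (b)$\Rightarrow$(a) answers Question~\ref{q-line}. It also
settles the closing question of \cite{KK10}. The non-Valdivia lines of
\cite[Example 3.5]{KK10} are shown there to fail (a), so they are not continuous
images of Valdivia compacta. Property (iii) is an analogue, for lines which need
not be zero-dimensional, of condition (3) in \cite[Theorem 3.1]{KK10}.

We begin with two lemmas. In both of them we assume that $C(K)$ is isometrically
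contained in an $r$-Plichko space $E$, with $G$ and $D$ as in (\ref{defD}), and
we put $\eps=1/(4r)$. Let $W(I)$ be the set of all steps over a segment $I$. The
difference of two such steps is bounded by $1$ and vanishes outside $I$. Hence
\begin{equation}\label{diam}
\diam(W(I_1)+\dots+W(I_n))\le1\quad
\mbox{for pairwise disjoint segments }I_1,\dots,I_n.
\end{equation}
For $b\in E$, call a segment $I$ {\em $b$-heavy} if $W(I)$ is $\eps$-attached to
$b$.

\begin{lm}\label{finite}
For every $b\in E$ there is a finite set $F_b\subs K$ which contains $0_K$ and
$1_K$ and meets every $b$-heavy segment.
\end{lm}

\begin{proof}
Suppose that $I_1<\dots<I_{2n}$ are $b$-heavy and pick $f_i\in W(I_i)$. The
vector
$$\sum_{i\le n}(f_i-b)-\sum_{i>n}(f_i-b)=\sum_{i\le n}f_i-\sum_{i>n}f_i$$
is a function with value $n$ at $\max I_n$. By (\ref{diam}) and
Lemma~\ref{attached}(b) we get $n\le r(1+2n\eps)=r+n/2$, i.e., $n\le2r$. Now
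apply Lemma~\ref{pierce}.
\end{proof}

\begin{lm}\label{dichotomy}
Let $\kappa\in\{\omega_1,\omega_2\}$, let $S\subs\kappa$ be stationary and let
$(I_\al)_{\al\in S}$ be a family of segments. Suppose that no point of $K$
belongs to $I_\al$ for stationarily many $\al$. Then $\kappa=\omega_1$ and
$(I_\al)_{\al\in T}$ is monotone for some stationary set $T\subs S$.
\end{lm}

\begin{proof}
Apply Lemma~\ref{attached}(a) to steps over the segments $I_\al$. We get $b\in E$
and a stationary set $T_0\subs S$ such that each segment containing $I_\al$ for
uncountably many $\al\in T_0$ is $b$-heavy, and hence meets $F_b$.

By the assumption, $I_\al$ meets $F_b$ only for a nonstationary set of $\al$. So
there are consecutive points $p<q$ of $F_b$ such that $I_\al\subs(p,q)$ for
stationarily many $\al\in T_0$. Fix $x\in(p,q)$. Using the assumption again, we
may suppose by symmetry that
$$T_1=\{\al\in T_0:I_\al\subs(x,q)\}$$
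is stationary. For $\al\in T_1$ the segment $[x,\max I_\al]$ misses $F_b$.
Therefore
\begin{equation}\label{ctble}
\{\beta\in T_1:I_\beta\subs[x,\max I_\al]\}\mbox{ is countable}.
\end{equation}
Let $N_\al$ be the set of those $\beta\in T_1$ for which $I_\al<I_\beta$ fails.
If $\beta\in N_\al$, then either $I_\beta\subs[x,\max I_\al]$ or
$\max I_\al\in I_\beta$. So $N_\al$ is nonstationary. Removing from $T_1$ the
diagonal union of the sets $N_\al$, we obtain a stationary set $T$ such that
$I_\al<I_\beta$ for all $\al<\beta$ in $T$. By (\ref{ctble}), each element of $T$
has only countably many predecessors in $T$. Hence $\kappa=\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
The implication (a)$\Rightarrow$(b) is trivial. If $K$ is a continuous image of a
Valdivia compactum $L$, then $C(K)$ embeds isometrically into the $1$-Plichko
space $C(L)$. This gives (b)$\Rightarrow$(c).

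\medskip
(c)$\Rightarrow$(d) An equivalent norm on a subspace extends to an equivalent
norm on the whole space, so we may assume that we are in the setting of the two
lemmas. Then (iii) follows from Lemma~\ref{dichotomy} with $\kappa=\omega_1$. The
case $\kappa=\omega_2$ shows that in every family $(I_\al)_{\al<\omega_2}$ of
segments, $\aleph_2$ members have a common point. In particular, $K$ contains no
strictly monotone $\omega_2$-sequence.

Suppose (i) fails. Then every set $A\subs K$ with $|A|\le\aleph_1$ misses some
segment. Indeed, otherwise we could add to $A$ the points $0_K$, $1_K$ and the
immediate neighbours of points of $A$, and obtain a dense set containing all
external points. So we can choose segments $I_\al$, $\al<\omega_2$, such that
$I_\beta$ contains no endpoint of $I_\al$ for $\al<\beta$. If $\al<\beta$ and
$I_\al\cap I_\beta\ne\emptyset$, then $\min I_\al<\min I_\beta$. As $\aleph_2$ of
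these segments have a common point, we get a strictly increasing
$\omega_2$-sequence in $K$, a contradiction.

By (i), there is $G_0\subs G$ with $|G_0|\le\aleph_1$ whose closed linear span
contains $C(K)$. Let $p\in K$ have uncountable character. Then $p$ is the limit
of a strictly monotone sequence $(x_\al)_{\al<\omega_1}$, say an increasing one.
Apply Lemma~\ref{attached}(a) to steps over the segments $[x_\al,x_{\al+1}]$. We
get $b\in\spq G_0$ such that $[x,p]$ is $b$-heavy for every $x<p$. The finite set
$F_b$ meets all these segments, hence $p\in F_b$. Thus all points of uncountable
character lie in $\bigcup\{F_b:b\in\spq G_0\}$, which proves (ii).

\medskip
(d)$\Rightarrow$(a) By (i) and (ii) there is a dense set $Z\subs K$ with
$|Z|\le\aleph_1$ which contains all external points and all points of uncountable
character. Note that $Z$ meets every segment. Write $Z$ as the union of a
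continuous increasing chain $(Z_\al)_{\al<\omega_1}$ of countable sets. If
$(A,B)$ is a proper gap of a subset of $K$, then the points of $K$ filling it
form the nonempty closed interval $[\sup A,\inf B]$.

\paragraph{Step 1.} We may assume that each proper gap of each $Z_\al$ is filled
by only one point of $K$.

Let $S$ be the set of those $\al$ for which $Z_\al$ has a proper gap
$(A_\al,B_\al)$ such that $I_\al=[\sup A_\al,\inf B_\al]$ is a segment. It is
enough to show that $S$ is nonstationary, since then we can restrict the chain to
a closed unbounded set disjoint from $S$. Suppose $S$ is stationary and take
$T\subs S$ as in (iii).

Assume first that the segments $I_\al$, $\al\in T$, have a common point. If
$\al<\beta$ are in $T$, then $I_\beta$ misses $Z_\al$ and meets $I_\al$, so
$I_\beta\subs I_\al$. The closed interval $\bigcap_{\al\in T}I_\al$ misses $Z$.
Hence it consists of a single point $p$, and $p$ has countable character. By
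compactness, each neighbourhood of $p$ contains $I_\al$ for all large $\al\in T$.
So $I_\al=\{p\}$ for all large $\al\in T$, a contradiction.

Assume now that the family is monotone, say $I_\al<I_\beta$ for $\al<\beta$ in
$T$. Here we argue as in the proof of \cite[Theorem 3.1]{KK10}. The point
$p=\sup_{\al\in T}\min I_\al$ lies above all these segments and has uncountable
character, so $p\in Z$. For $z\in Z$ with $z<p$ choose $\gamma(z)\in T$ with
$z<\min I_{\gamma(z)}$. Since $T$ is stationary, there is $\delta\in T$ such that
$p\in Z_\delta$ and $\gamma(z)<\delta$ for all $z\in Z_\delta$ below $p$. Then
$p\in B_\delta$. As $B_\delta$ has no minimum, there is $z\in B_\delta$ with
$z<p$. But then $z<\min I_{\gamma(z)}<\min I_\delta<z$, which is absurd.

\paragraph{Step 2.} We thin out $Z$.

Call $z\in Z$ {\em redundant} if, for some $\beta<\omega_1$, it is a two-sided
limit of $Z_\beta$ and $z\notin Z_\beta$. Let $X$ be the set of points of $Z$
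which are not redundant, and let $X_\al=X\cap Z_\al$. We check by induction on
$\al$ that
\begin{equation}\label{twosided}
\mbox{every point of $Z_\al\setminus X_\al$ is a two-sided limit of $X_\al$.}
\end{equation}
Indeed, such a point is a two-sided limit of $Z_\beta$ for some $\beta<\al$. By
the induction hypothesis $X_\beta$ is dense in $Z_\beta$, so the point is a
two-sided limit of $X_\beta\subs X_\al$. It follows that $X$ is dense in $K$.
Moreover, $X$ contains all external points, because redundant points are
internal.

\paragraph{Step 3.} The line $\kx X$ is Valdivia and has an increasing map onto
$K$.

Suppose that $x\in X$ fills a proper gap $(A,B)$ of $X_\al$. The interval
$I=[\sup A,\inf B]$ contains $x$ and misses $X_\al$. If $I$ contains a point
$z\in Z_\al$, then $z$ is redundant and (\ref{twosided}) forces $I=\{z\}$. This
is impossible, as $x$ is not redundant. So $I$ misses $Z_\al$. Then the points of
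$Z_\al$ below $I$ and those above $I$ form a proper gap of $Z_\al$, and Step~1
gives $I=\{x\}$. Thus $x\notin Z_\al$ and $x$ is a two-sided limit of $Z_\al$,
again contrary to $x\in X$. By Lemma~\ref{criterion}, $\kx X$ is Valdivia.

The map $A\mapsto\sup A$ from $\kx X$ to $K$, where $\sup\emptyset=0_K$, is
increasing. Each $y\in K$ belongs to $X$ or is a two-sided limit of $X$, so it is
the image of the cut $X\cap(\leftarrow,y]$. This proves (a).
\end{proof}

\section{When $C(K)$ is Plichko}\label{sec-plichko}

In this section we decide which of the spaces from Theorem~\ref{lines} are
themselves Plichko. Let $M(K)$ be the set of internal points of $K$ of
uncountable character. For $A\subs K$ put $A^{(0)}=A$, and let $A^{(n+1)}$ be the
set of those points of $A^{(n)}$ which are two-sided limits of $A^{(n)}$.
Following \cite{KK12}, we say that $A$ has {\em finite internal order} if
$A^{(n)}=\emptyset$ for some $n<\omega$.

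\begin{tw}\label{plichko}
Let $K$ be a compact line. Then $C(K)$ is Plichko if and only if $K$ satisfies
the equivalent conditions of Theorem~\ref{lines} and $M(K)$ has finite internal
order.
\end{tw}

For scattered lines of cardinality $\aleph_1$, the necessity of the last
condition is contained in \cite[Theorem 5.1]{KK12}. We prove the necessity in a
form which will be used again in the next section. The successive choice of
points in the proof is adapted from \cite[Lemma 4.1]{Ku07} and
\cite[Section 2]{KK12}.

\begin{lm}\label{order}
Let $K$ be a compact line, let $Y$ be a Plichko space and let
$y\mapsto\widehat y$ be a linear operator from $Y$ to $C(K)$ of norm at most $1$.
Suppose that a nonempty set $W(I)\subs Y$ is assigned to each segment $I$ so that
\begin{itemize}
\item $\widehat w$ is a step over $I$ for every $w\in W(I)$;
\item $W(I)\subs W(I')$ whenever $I\subs I'$;
\item $\diam(W(I_1)+\dots+W(I_n))\le u_n$ for all pairwise disjoint segments
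$I_1,\dots,I_n$, where $u_n/n\to0$.
\end{itemize}
Then $M(K)$ has finite internal order.
\end{lm}

\begin{proof}
Let $Y$ be $r$-Plichko and put $\eps=1/(6r)$, $M=M(K)$. Each $p\in M$ is the
limit of a strictly monotone sequence $(x_\al)_{\al<\kappa}$ with $\kappa$
uncountable and regular. Choose $w_\al\in W(I_\al)$, where $I_\al$ is the segment
with endpoints $x_\al$ and $x_{\al+1}$. Lemma~\ref{attached}(a) gives $b_p\in Y$
such that $W([x,y])$ is $\eps$-attached to $b_p$ whenever $x<p<y$.

Suppose $M^{(n)}\ne\emptyset$. Put $U_0=K$ and pick $p_1\in M^{(n)}$. Let
$1\le i\le n$ and assume that we have an open set $U_{i-1}$ and a point
$p_i\in U_{i-1}\cap M^{(n-i+1)}$. Write $b_i=b_{p_i}$. If
$\widehat b_i(p_i)\le1/2$, put $\theta_i=1$ and choose a nonempty interval
$U_i=(p_i,y)\subs U_{i-1}$ on which $\widehat b_i<2/3$. Otherwise put
$\theta_i=-1$ and choose a nonempty interval $U_i=(y,p_i)\subs U_{i-1}$ on which
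$\widehat b_i>1/3$. Since $p_i$ is a two-sided limit of $M^{(n-i)}$, we can pick
$p_{i+1}\in U_i\cap M^{(n-i)}$.

The points $p_1,\dots,p_{n+1}$ are distinct and internal. So there are pairwise
disjoint segments $J_1,\dots,J_n$ which miss $t=p_{n+1}$ and satisfy
$\min J_i<p_i<\max J_i$. Pick $w_i\in W(J_i)$. As $t\in U_i$, we have
$\widehat w_i(t)=1$ if $\theta_i=1$, and $\widehat w_i(t)=0$ if $\theta_i=-1$. In
both cases $\theta_i(\widehat w_i(t)-\widehat b_i(t))>1/3$. By
Lemma~\ref{attached}(b),
$$\frac n3\le\Bigl\|\sum_{i=1}^n\theta_i(w_i-b_i)\Bigr\|\le ru_n+\frac n6.$$
This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plichko}]
The necessity follows from Theorem~\ref{lines}, Lemma~\ref{order} and
(\ref{diam}).

For the converse, put $M=M(K)$ and suppose $M^{(n)}=\emptyset$. Let $L$ be the
compact line obtained from $K$ by replacing each $p\in M$ by two points
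$p^-<p^+$, and let $q\colon L\to K$ be the natural map. By
\cite[Theorem 6.1]{KK10}, this line $L$ is Valdivia whenever $K$ is an increasing
image of a Valdivia compact line. So $C(L)$ is $1$-Plichko; let $G$ and $D$ be as
in (\ref{defD}).

For $f\in C(L)$ put $jf=(f(p^+)-f(p^-))_{p\in M}$. If $(p_k)_{k<\omega}$ is a
strictly monotone sequence in $M$, then $p_k^-$ and $p_k^+$ converge to the same
point of $L$. Hence $j$ is a bounded operator from $C(L)$ to $c_0(M)$. Its kernel
is $\{f\circ q:f\in C(K)\}$, which we identify with $C(K)$.

We construct a right inverse of $j$, in the spirit of \cite[Section 2]{KK12}. If
$p\in M^{(k)}\setminus M^{(k+1)}$, then $p$ is an endpoint of a segment $I_p$
with $I_p\cap M^{(k)}=\{p\}$. Divide $M$ into $2n$ classes according to the value
of $k$ and to whether $p$ is the left or the right endpoint of $I_p$. Within each
class the segments $I_p$ are pairwise disjoint. Let $f_p$ be a step over $I_p$
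and put
$$h_p=1_{[p^+,\to)}-f_p\circ q\in C(L).$$
Then $|h_p|\le1$, the function $h_p$ vanishes outside $q^{-1}[I_p]$, and $jh_p$
is the unit vector $e_p$ of $c_0(M)$. At each point of $L$ at most $2n$ of these
functions are nonzero. So there is a bounded operator $R\colon c_0(M)\to C(L)$
with $Re_p=h_p$, and $P=\mathrm{id}-Rj$ is a projection of $C(L)$ onto $C(K)$
with $Ph_p=0$ for all $p\in M$.

Each $\phi\in C(L)^*$ is nonzero at only countably many $h_p$, because
$R^*\phi\in\ell_1(M)$. We may therefore add the functions $h_p$ to $G$ without
changing $D$. The set $P[G]$ is linearly dense in $C(K)$. We claim that it
witnesses that $C(K)$ is $\|P\|$-Plichko.

Fix $f\in C(K)$ and $x\in L$ with $|f(x)|=\|f\|$, and put
$\psi=\|P\|^{-1}\delta_x\circ P$. Choose a countable set $A_0\subs G$ whose
closed linear span contains $f$. As $D$ is $1$-norming, $B_D$ is weak$^*$ dense
in the dual unit ball. So we can choose inductively $\phi_k\in B_D$ and
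enumerated countable sets $A_k=A_{k-1}\cup\{g\in G:\phi_k(g)\ne0\}$, $k\ge1$,
such that $|\phi_k-\psi|<1/k$ on the first $k$ elements of each of
$A_0,\dots,A_{k-1}$. Put $A=\bigcup_kA_k$. The sequence $(\phi_k)$ converges
weak$^*$ to a functional $\phi\in B_D$ which agrees with $\psi$ on $A$ and
vanishes on $G\setminus A$. In particular $\phi(h_p)=0$ for all $p$, so
$\phi\circ P=\phi$. Hence $\phi$ is nonzero at only countably many elements of
$P[G]$. Finally, $|\phi(f)|=|\psi(f)|=\|f\|/\|P\|$, which proves the claim.
\end{proof}

\section{Duals of Asplund spaces}\label{sec-james}

In this section we apply the preceding results to James spaces over linear
orders. Recall that a Banach space $Y$ is {\em Asplund} if all its separable
subspaces have separable duals. In that case $Y^*$ has the same density as $Y$.
If this density is $\aleph_1$, then $Y^*$ is $1$-Plichko. Indeed, $Y^*$ has a
projectional resolution of the identity by \cite{FG}, and for spaces of density
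$\aleph_1$ this is equivalent to being $1$-Plichko (see \cite{Ka00} or
\cite[Section 2]{Ku07}).

Let $X$ be a linearly ordered set. For a finitely supported function
$v\colon X\to\mathbb R$ and a convex set $I\subs X$ put $s_I(v)=\sum_{z\in I}v(z)$.
Let $J(X)$ be the completion of the space of such functions in the norm
$$\|v\|=\sup\Bigl\{\Bigl(\sum_{k=1}^m s_{I_k}(v)^2\Bigr)^{1/2}:
I_1,\dots,I_m\subs X\mbox{ are convex and pairwise disjoint}\Bigr\}.$$
We denote its unit vectors by $e_z$, $z\in X$. For an ordinal $X$ this is the
long James space of Edgar \cite{Ed}.

\begin{tw}\label{asplund}
\begin{enumerate}
\item[(a)] The space $J(\omega_2)$ is Asplund, and neither $J(\omega_2)$ nor
$J(\omega_2)^*$ embeds coarsely or uniformly into a Plichko space.
\item[(b)] There is a linearly ordered set $X$ of cardinality $\aleph_1$ such
that $J(X)$ is not Plichko, while $J(X)^*$ and $J(X)^{**}$ are $1$-Plichko.
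\end{enumerate}
\end{tw}

By the remarks above, the density $\aleph_2$ in (a) is the least possible for a
counterexample to Question~\ref{q-asplund}.

We first note two estimates. If $I_k$ are pairwise disjoint convex sets, then
\begin{equation}\label{upperdual}
\Bigl\|\sum_kc_ks_{I_k}\Bigr\|\le\Bigl(\sum_kc_k^2\Bigr)^{1/2}
\end{equation}
by the Cauchy--Schwarz inequality. If moreover $z_k,z_k'\in I_k$, then
\begin{equation}\label{upper}
\Bigl\|\sum_{k=1}^n(e_{z_k}-e_{z_k'})\Bigr\|\le2\sqrt n.
\end{equation}
Indeed, call this vector $v$. A convex set $I$ contains exactly one of the points
$z_k\ne z_k'$ for at most two values of $k$, so $|s_I(v)|\le2$. Moreover, the sum
of the numbers $|s_I(v)|$ over any disjoint family is at most $2n$.

A linearly ordered set is {\em scattered} if it contains no copy of the
rationals. We need to know that $J(X)$ and its dual are Asplund for scattered
$X$. For ordinals this goes back to \cite{Ed}; we give a proof of the general
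case. For a real function $g$ on a linearly ordered set let
$$\var g=\sup\Bigl\{\Bigl(\sum_{i=1}^m|g(x_i)-g(x_{i-1})|^2\Bigr)^{1/2}:
x_0\le x_1\le\dots\le x_m\Bigr\}.$$

\begin{lm}\label{steps}
Let $L$ be a nonempty scattered linearly ordered set, let
$g\colon L\to\mathbb R$ satisfy $\var g<\infty$ and let $\eps>0$. Then there are
a finite partition of $L$ into convex sets and a function $g_0$, constant on each
of them, such that $\var(g-g_0)<\eps$.
\end{lm}

\begin{proof}
For a convex set $I\subs L$ put $\mu(I)=(\var g|_I)^2$, with $\mu(\emptyset)=0$.
Let $\nu(I)$ be the infimum of the sums $\sum_k\mu(I_k)$ over all finite
partitions of $I$ into convex sets $I_k$. With respect to such partitions $\mu$
is superadditive and $\nu$ is subadditive; moreover, $\nu$ is monotone. Call
$x\le y$ equivalent if $\nu([x,y])=0$. This defines an equivalence relation with
convex classes.

Each class $I$ satisfies $\nu(I)=0$. Indeed, given $\eta>0$, choose $x\le y$ in
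$I$ with $\mu([x,y])>\mu(I)-\eta$. The values of $\mu$ on the two remaining parts
of $I$ add up to less than $\eta$, so $\nu(I)\le\eta+\nu([x,y])=\eta$. It follows
that two distinct classes cannot be adjacent. As $L$ is scattered, there is only
one class, i.e., $\nu(L)=0$.

Take a finite partition of $L$ into nonempty convex sets $I_k$ with
$\sum_k\mu(I_k)<\eps^2/5$. On $I_k$ let $g_0$ be equal to one of the values of
$g|_{I_k}$, and put $h=g-g_0$. Then $h^2\le\mu(I_k)$ on $I_k$. Consider
$x_0\le\dots\le x_m$. The terms $|h(x_i)-h(x_{i-1})|^2$ with both points in the
same piece add up to at most $\sum_k\mu(I_k)$. A term with points in different
pieces $I_k$, $I_l$ is at most $2\mu(I_k)+2\mu(I_l)$, and each piece occurs in at
most two such terms. Hence $(\var h)^2\le5\sum_k\mu(I_k)<\eps^2$.
\end{proof}

\begin{prop}\label{scattered}
If $X$ is scattered, then $J(X)$ and $J(X)^*$ are Asplund.
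\end{prop}

\begin{proof}
For $X_0\subs X$ the space $J(X_0)$ is isometrically contained in $J(X)$. Each
separable subspace of $J(X)$ lies in $J(X_0)$ for some countable $X_0$. Each
separable subspace of $J(X)^*$ embeds isometrically, by restriction, into
$J(X_0)^*$ for some countable $X_0$. So it suffices to prove that $J(X)^{**}$ is
separable when $X$ is countable and scattered. It is classical that such an $X$
has only countably many cuts (see \cite{Ro}). Thus $\kx X$ is countable and order
complete. In particular it is scattered, and both $X$ and $\kx X$ have only
countably many convex subsets.

Let $\mathcal B$ be the set of all functionals $\sum_{k=1}^\infty c_ks_{I_k}$,
where $\sum_kc_k^2\le1$ and the sets $I_k$ are convex, pairwise disjoint and
possibly empty. By (\ref{upperdual}) these series converge in norm, so
$\mathcal B$ is a norm-separable subset of the dual unit ball. Clearly
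$\|v\|=\sup_{\phi\in\mathcal B}\phi(v)$ for all $v\in J(X)$.

We check that $\mathcal B$ is weak$^*$ compact. As $J(X)$ is separable, it is
enough to consider sequences. Let $\phi_j=\sum_kc_{j,k}s_{I_{j,k}}\in\mathcal B$,
with the terms arranged so that $|c_{j,1}|\ge|c_{j,2}|\ge\dots$; then
$|c_{j,k}|\le k^{-1/2}$. Passing to a subsequence, we may assume that for each
$k$ we have $c_{j,k}\to c_k$ and $1_{I_{j,k}}\to1_{I_k}$ pointwise. The sets
$I_k$ are convex and pairwise disjoint, so $\phi=\sum_kc_ks_{I_k}\in\mathcal B$.
If $z\in I_k$, then $\phi_j(e_z)=c_{j,k}$ for large $j$. If $z$ lies in no $I_k$,
then for each $m$ we have $|\phi_j(e_z)|\le m^{-1/2}$ for large $j$. Hence
$\phi_j\to\phi$ weak$^*$.

Consequently every $v\in J(X)$ attains its norm at a point of $\mathcal B$. By
Rod\'e's theorem \cite{Rode} (see also \cite{Go}), the dual unit ball is the
norm-closed convex hull of any of its norm-separable subsets with this property.
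Thus $\|\xi\|=\sup_{\phi\in\mathcal B}\xi(\phi)$ for every $\xi\in J(X)^{**}$.

Define $g_\xi\colon\kx X\to\mathbb R$ by $g_\xi(A)=\xi(s_A)$. Nonempty convex
sets $I_1<\dots<I_m$ can be written as $I_k=B_k\setminus A_k$ with cuts
$A_1\subs B_1\subs A_2\subs\dots\subs B_m$, and then
$\xi(s_{I_k})=g_\xi(B_k)-g_\xi(A_k)$. Conversely, the successive differences of a
finite chain of cuts are disjoint convex sets. Therefore $\|\xi\|=\var g_\xi$. By
Lemma~\ref{steps}, the rational linear combinations of characteristic functions
of convex subsets of $\kx X$ are dense, with respect to the seminorm $\var$, in
the space of all functions $g$ with $\var g<\infty$. They form a countable set,
so $J(X)^{**}$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asplund}]
(a) The space $J(\omega_2)$ is Asplund by Proposition~\ref{scattered}. By
Corollary~\ref{summing}, it remains to find summing sequences in this space and
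in its dual. Let $a=(\al_1,\dots,\al_n)$ and $a'=(\beta_1,\dots,\beta_n)$.

In $J(\omega_2)$ take $y_\al=e_\al$. If $a$ and $a'$ interlace, then
$\|y_a-y_{a'}\|\le2\sqrt n$ by (\ref{upper}). If $a<a'$, then
$s_{[0,\al_n]}(y_a-y_{a'})=n$.

In $J(\omega_2)^*$ take $y_\al=s_{[0,\al)}$. If $a$ and $a'$ interlace, then
$y_{a'}-y_a=\sum_is_{[\al_i,\beta_i)}$ has norm at most $\sqrt n$ by
(\ref{upperdual}). If $a<a'$, then $(y_{a'}-y_a)(e_{\al_n})=n$.

\medskip
(b) Let $X_0$ be a singleton. Let $X_{n+1}$ be the ordered sum of copies of $X_n$
indexed by $\omega_1+\omega_1^{-1}$, where $\omega_1^{-1}$ is $\omega_1$ with the
reversed order. Put $X=X_1+X_2+\dots$. This set is scattered and has cardinality
$\aleph_1$. By Proposition~\ref{scattered}, $J(X)$ and $J(X)^*$ are Asplund
spaces of density $\aleph_1$, so their duals are $1$-Plichko.

Put $K=\kx X$. Each copy of $X_{n+1}$ appearing in the construction has a
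{\em middle cut}, namely the set of all points of $X$ lying below its second
half. This cut is the limit of both a strictly increasing and a strictly
decreasing $\omega_1$-sequence in $K$, so it belongs to $M(K)$. If $n\ge1$, it is
a two-sided limit of the middle cuts of copies of $X_n$. By induction it belongs
to $M(K)^{(n)}$. Thus $M(K)$ does not have finite internal order.

For $v\in J(X)$ and $A\in K$ put $\widehat v(A)=s_A(v)$. Then $\widehat e_z$ is
the characteristic function of the clopen set $\{A\in K:z\in A\}$, so
$v\mapsto\widehat v$ is an operator from $J(X)$ to $C(K)$ of norm $1$. For a
segment $I=[A,B]$ of $K$ put $W(I)=\{e_z:z\in B\setminus A\}$. Disjoint segments
give disjoint convex sets $B\setminus A$. Hence, by (\ref{upper}), the three
conditions of Lemma~\ref{order} hold with $u_n=2\sqrt n$. That lemma shows that
$J(X)$ is not Plichko.
\end{proof}

\begin{thebibliography}{99}

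\bibitem{AP} G. Alexandrov, A. Plichko, {\em Connection between strong and
norming Markushevich bases in nonseparable Banach spaces}, Mathematika 53 (2006),
321--328.

\bibitem{Ed} G.A. Edgar, {\em A long James space}, in: Measure Theory,
Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980, 31--37.

\bibitem{FG} M. Fabian, G. Godefroy, {\em The dual of every Asplund space admits
a projectional resolution of the identity}, Studia Math. 91 (1988), 141--151.

\bibitem{Go} G. Godefroy, {\em Boundaries of a convex set and interpolation
sets}, Math. Ann. 277 (1987), 173--184.

\bibitem{HR} P. H\'ajek, T. Russo, {\em Norming Markushevich bases: recent
results and open problems}, arXiv:2402.18442.

\bibitem{Jech} T. Jech, {\em Set Theory}, 3rd edition, Springer, 2003.

\bibitem{Ka00} O. Kalenda, {\em Valdivia compact spaces in topology and Banach
space theory}, Extracta Math. 15 (2000), 1--85.

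\bibitem{Ka02} O. Kalenda, {\em M-bases in spaces of continuous functions on
ordinals}, Colloq. Math. 92 (2002), 179--187.

\bibitem{Ka08} O. Kalenda, {\em Natural examples of Valdivia compact spaces},
J. Math. Anal. Appl. 340 (2008), 81--101.

\bibitem{Ka20} O. Kalenda, {\em Projectional skeletons and Markushevich bases},
Proc. London Math. Soc. 120 (2020), 514--586; arXiv:1805.11901.

\bibitem{KK10} O. Kalenda, W. Kubi\'s, {\em The structure of Valdivia compact
lines}, Topology Appl. 157 (2010), 1142--1151; arXiv:0811.4144.

\bibitem{KK12} O. Kalenda, W. Kubi\'s, {\em Complementation in spaces of
continuous functions on compact lines}, J. Math. Anal. Appl. 386 (2012),
241--257; arXiv:1105.4262.

\bibitem{Kal07} N.J. Kalton, {\em Coarse and uniform embeddings into reflexive
spaces}, Q. J. Math. 58 (2007), 393--414.

\bibitem{Kal11} N.J. Kalton, {\em Lipschitz and uniform embeddings into
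$\ell_\infty$}, Fund. Math. 212 (2011), 53--69.

\bibitem{Ku07} W. Kubi\'s, {\em Linearly ordered compacta and Banach spaces with
a projectional resolution of the identity}, Topology Appl. 154 (2007), 749--757;
arXiv:math/0602628.

\bibitem{Ku09} W. Kubi\'s, {\em Banach spaces with projectional skeletons},
J. Math. Anal. Appl. 350 (2009), 758--776.

\bibitem{PHK} J. Pelant, P. Holick\'y, O. Kalenda, {\em $C(K)$ spaces which
cannot be uniformly embedded into $c_0(\Gamma)$}, Fund. Math. 192 (2006),
245--254.

\bibitem{Rode} G. Rod\'e, {\em Superkonvexit\"at und schwache Kompaktheit},
Arch. Math. (Basel) 36 (1981), 62--72.

\bibitem{Ro} J.G. Rosenstein, {\em Linear Orderings}, Academic Press, 1982.

\bibitem{RS} T. Russo, J. Somaglia, {\em Banach spaces of continuous functions
without norming Markushevich bases}, Mathematika 69 (2023), 992--1010;
arXiv:2305.11737.

\end{thebibliography}

\end{document}
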